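\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\new}[1]{\textbf{#1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dimvec}{\underline{\dim}\,}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rpp}{RPP}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

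\title{Heaps, Crystals, and Socle Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $w$ be a dominant minuscule element of a simply-laced Weyl group. Dranowski, Elek, Kamnitzer and Morton-Ferguson built a preprojective algebra module from the heap of $w$. They showed that Jordan types give a crystal isomorphism from the components of the quiver Grassmannian of its $n$-fold direct sum to the reverse plane partitions of height $n$. We give a short proof of their theorem which is the same in all types. It needs neither tensor product quiver varieties nor the classification of minuscule heaps. We use the socle filtration along a reduced word: the modules with a given filtration form a tower of vector bundles, and this tower yields both the components and the crystal operators.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

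\section{Introduction}

Let $\fg$ be a semisimple Lie algebra over $\bC$ with simply-laced Dynkin diagram $I$ and Weyl group $W$. In type $A$, Spaltenstein \cite{Sp76} labelled the components of a Springer fibre by tableaux, which record the Jordan types of a nilpotent operator on the steps of a general flag. Dranowski, Elek, Kamnitzer and Morton-Ferguson \cite{DEKM} found a counterpart of this labelling for every $\fg$, and showed that it is an isomorphism of crystals. We first recall their theorem and then outline a new proof.

\subsection{Reverse plane partitions and quiver Grassmannians}

Fix a dominant weight $\lambda$, a $\lambda$-minuscule element $w\in W$, and $n\in\bN$. The heap $H(w)$ is a poset whose elements, called beads, are the letters of a reduced word for $w$. The occurrences of $s_i$ form a chain, called runner $i$. A \new{reverse plane partition} of height $n$ is an order-reversing map $H(w)\to\{0,\dots,n\}$. Such a map is the same thing as an increasing chain of $n$ order ideals, and the signature rule makes the set $\Rpp(w,n)$ of these maps into a crystal.

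The beads are also a basis of a module $\bC H(w)$ for the preprojective algebra $\Pi$, in which the arrows act along covering relations. The \new{quiver Grassmannian} $\Gr(\bC H(w)^{\oplus n})$ is the projective variety of submodules of $\bC H(w)^{\oplus n}$. Its set of irreducible components is a crystal, by the work of Saito \cite{Sai02}, Savage \cite{Sav06} and Savage--Tingley \cite{ST11}. All of these definitions are given in full below.

\subsection{From Jordan types to socle filtrations}

For each $i\in I$, let $A_i\in\Pi$ act on $\bC H(w)_i$ as a single Jordan block, with $\ker A_i^s$ spanned by the lowest $s$ beads of runner $i$. For a submodule $M\subset\bC H(w)^{\oplus n}$ and the $s$th lowest bead $k$ of runner $i$, put
\begin{equation}\label{eq:Phi}
\Phi_M(k)=\dim(M_i\cap\ker A_i^s)-\dim(M_i\cap\ker A_i^{s-1}).
\end{equation}
Thus $\Phi_M$ lists the transposed Jordan types of the operators $A_i|_{M_i}$. For a component $Z$, let $\Phi_Z$ be the value of $\Phi_M$ at a general $M\in Z$. The following is the main theorem of \cite{DEKM} (Theorem 1.3 there), in the general form stated in Section 3.4 of that paper.

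\begin{theorem}\label{thm:main}
Each $\Phi_Z$ is a reverse plane partition, and
\[
\Irr\Gr(\bC H(w)^{\oplus n})\longrightarrow\Rpp(w,n),\qquad Z\longmapsto\Phi_Z,
\]
is an isomorphism of crystals.
\end{theorem}

Both sides are models for the Demazure crystal $B_w(n\lambda)$. This is all of $B(n\lambda)$ when $\lambda$ is minuscule and $w\lambda$ is antidominant. Our argument also describes the fibres of $M\mapsto\Phi_M$, as Spaltenstein's does in type $A$.

\begin{theorem}\label{thm:fibres}
The map $M\mapsto\Phi_M$ sends $\Gr(\bC H(w)^{\oplus n})$ onto $\Rpp(w,n)$. Its fibres are irreducible and locally closed, and their closures are the irreducible components.
\end{theorem}

The proof in \cite{DEKM} first labels the components by chains of order ideals, using Nakajima's theorem on tensor product varieties \cite{Nak01}. It then compares these labels with Jordan types. The comparison goes through Proctor's classification of $d$-complete posets \cite{Pr99}, and in type $E$ it needs a computation which is left to the reader \cite[Section 5.2]{DEKM}. We know of no other proof in the literature.

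Our proof has three steps.
\begin{enumerate}
\item The signature rule on $\Rpp(w,n)$ is Kashiwara's rule for sequences of integers. This follows from the equation which defines $\lambda$-minuscule elements (Section~\ref{sec:heaps}).
\item Stratify the quiver Grassmannian of any injective module by the dimensions in the socle filtration along a word. One lemma of linear algebra shows that the closures of the strata are the components, and that the raising operators follow Kashiwara's rule (Section~\ref{sec:socle}).
\item For a reduced word of $w$, these dimensions are the values of $\Phi_M$, and the sequences which occur are the reverse plane partitions (Section~\ref{sec:module}).
\end{enumerate}
Beyond basic facts about $\Pi$, we quote only the construction of the geometric crystal (Theorem~\ref{thm:saito}), which is needed to state Theorem~\ref{thm:main}. We use the definitions of \cite{DEKM}, but none of its results.

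\subsection{Earlier work}

Karp and Thomas suggested that $\Phi_M$ can be read from the ordinary socle filtration; see \cite[Section 3.6]{DEKM} and, for type $A$, \cite{KT}. In \cite{DEKM} this serves as a reformulation of the theorem and plays no part in its proof. Socle filtrations along a word were used by Geiss, Leclerc and Schr\"oer \cite{GLS11}.

What we call Kashiwara's rule comes from the embedding of $B(\infty)$ in \cite{Ka93}, in the form given by Nakashima and Zelevinsky \cite{NZ97}. The linear algebra in Lemma~\ref{lem:tower} is essentially that of Kashiwara and Saito \cite[Section 5.2 and Proposition 5.3.1(1)]{KS97}. The results of Section~\ref{sec:socle} could be extracted from their paper and \cite{Sai02}, but we prove them directly. Our contribution is the observation that $Z\mapsto\Phi_Z$ is an instance of Kashiwara's embedding, and the proof of Theorem~\ref{thm:main} which results.

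\section{Heaps and Kashiwara's rule}\label{sec:heaps}

We normalize the invariant form by $(\alpha_i,\alpha_i)=2$, and write $i\sim j$ if $(\alpha_i,\alpha_j)=-1$.

As in \cite{DEKM}, crystals are upper semi-normal. Thus $\varepsilon_i(b)=\max\{r:e_i^rb\ne0\}$, $\varphi_i(b)=\varepsilon_i(b)+(\alpha_i,\wt b)$, and $f_i$ is the partial inverse of $e_i$. A crystal is therefore determined by $\wt$ and the raising operators $e_i$, and any subset stable under the $e_i$ is a subcrystal.

\subsection{Kashiwara's rule}

\begin{definition}\label{def:rule}
Fix a word $(i_1,\dots,i_m)$ in $I$. For $\ba\in\bN^m$ and $i\in I$, put
\[
\sigma_k(\ba)=a_k+\sum_{p>k}(\alpha_{i_k},\alpha_{i_p})\,a_p,
\qquad
c_i(\ba)=\max\bigl(\{0\}\cup\{\sigma_k(\ba):i_k=i\}\bigr).
\]
If $c_i(\ba)>0$, take the largest $k$ with $i_k=i$ and $\sigma_k(\ba)=c_i(\ba)$, and let $R_i\ba$ be the result of decreasing $a_k$ by one.
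\end{definition}

Prolonging the word and padding $\ba$ with zeros affects neither $c_i$ nor $R_i$.

\subsection{Heaps and order ideals}

We number the letters of a reduced word from the right, so that $w=s_{i_\ell}\cdots s_{i_1}$. To say that $w$ is \new{$\lambda$-minuscule} means that, for some reduced word,
\begin{equation}\label{eq:min}
(\alpha_{i_k},\,\lambda-\alpha_{i_1}-\dots-\alpha_{i_{k-1}})=1\qquad\text{for }1\le k\le\ell.
\end{equation}
We fix such a word. The \new{heap} $H=H(w)$ is the set $\{1,\dots,\ell\}$, with the partial order $\prec$ generated by the relations $p\prec k$ for $p<k$ and $i_p\sim i_k$. Bead $k$ lies on runner $i_k$. Covering relations join adjacent runners, and each $\{1,\dots,k\}$ is an order ideal. The next fact is due to Stembridge \cite[Proposition 2.3]{St01}.

\begin{lemma}\label{lem:two}
If $p<k$ are consecutive beads of runner $i$, then exactly two $q$ with $p<q<k$ satisfy $i_q\sim i$. Hence any two beads $p<k$ with $(\alpha_{i_p},\alpha_{i_k})\ne0$ satisfy $p\prec k$.
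\end{lemma}

\begin{proof}
Subtracting the equations \eqref{eq:min} for $p$ and $k$ gives $(\alpha_i,\alpha_{i_p}+\dots+\alpha_{i_{k-1}})=0$. This is the first claim. It shows that each runner is a chain, which gives the second.
\end{proof}

Let $J(H)$ be the set of order ideals. We regard functions on $H$ as elements of $\bN^\ell$, and identify an ideal with its indicator function. For $\phi\in J(H)$, put $\wt\phi=\lambda-\sum_{k\in\phi}\alpha_{i_k}$. If $\phi$ has a maximal element on runner $i$, then $e_i\phi$ is obtained by removing it. Otherwise $e_i\phi=0$.

\begin{lemma}\label{lem:ideal}
Let $\phi\in J(H)$ and $i\in I$.
\begin{enumerate}
\item If $i_k=i$, then $\sigma_k(\phi)$ is $-(\alpha_i,\wt\phi)$ for $k\in\phi$, and is $0$ for $k\notin\phi$.
\item If $e_i\phi\ne0$, then $(\alpha_i,\wt\phi)=-1$. Otherwise $(\alpha_i,\wt\phi)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two}, if $k\notin\phi$, then $\phi$ contains no $p>k$ with $(\alpha_i,\alpha_{i_p})\ne0$, so $\sigma_k(\phi)=0$. If $k\in\phi$, then $\phi$ contains every $p<k$ with $(\alpha_i,\alpha_{i_p})\ne0$, so \eqref{eq:min} gives
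\[
(\alpha_i,\wt\phi)=1-2-\sum_{p\in\phi,\ p>k}(\alpha_i,\alpha_{i_p})=-\sigma_k(\phi).
\]

If $\phi$ misses runner $i$, part 2 holds because $\lambda$ is dominant. Otherwise, let $k$ be the highest bead of $\phi$ on that runner. By part 1,
\[
(\alpha_i,\wt\phi)=-1+\#\{p\in\phi:p>k,\ i_p\sim i\},
\]
and the set on the right is empty exactly when $k$ is maximal in $\phi$.
\end{proof}

\subsection{The signature rule}

The crystal $J(H)^{\otimes n}$ is defined as follows. Weights add. To apply $e_i$ to $\phi_1\otimes\dots\otimes\phi_n$, replace each $\phi_r$ by $\varphi_i(\phi_r)$ plus signs followed by $\varepsilon_i(\phi_r)$ minus signs, and repeatedly cancel adjacent pairs $-+$. Then $e_i$ acts on the factor of the leftmost surviving minus sign, and gives $0$ if there is none. By Lemma~\ref{lem:ideal}(2), each factor contributes either a single minus sign and nothing else, or no minus sign.

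Define the \new{excess} of a terminal segment of the sign word to be its number of minus signs less its number of plus signs. The number of surviving minus signs is the maximal excess, the empty segment being allowed. If this is positive, the leftmost survivor begins the shortest segment of maximal excess. Indeed, both claims are clear for a word $+\cdots+-\cdots-$, and they remain true when a pair $-+$ is inserted.

Each $\Phi\in\Rpp(w,n)$ is uniquely a sum $\phi_1+\dots+\phi_n$ of ideals $\phi_1\subset\dots\subset\phi_n$: bead $k$ belongs to the last $\Phi(k)$ of them. In this way we regard $\Rpp(w,n)$ as a subset of $J(H)^{\otimes n}$, with $\wt\Phi=n\lambda-\sum_k\Phi(k)\alpha_{i_k}$.

\begin{proposition}\label{prop:rpp}
The subset $\Rpp(w,n)$ is a subcrystal. We have $\varepsilon_i(\Phi)=c_i(\Phi)$, and $e_i\Phi=R_i\Phi$ when this number is positive.
\end{proposition}

\begin{proof}
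For $0\le d\le n$, let $\tau(d)=-\sum_{r>n-d}(\alpha_i,\wt\phi_r)$ be the excess of the last $d$ factors. A minus sign is a whole factor, so the number of surviving minus signs is $c=\max_d\tau(d)$. Since $\sigma_k$ is linear, Lemma~\ref{lem:ideal}(1) gives
\[
\sigma_k(\Phi)=\tau(\Phi(k))\le c\qquad\text{whenever }i_k=i.
\]
This settles the case $c=0$.

Let $c>0$, and let $d$ be minimal with $\tau(d)=c$. Then $e_i$ removes from $\phi_{n-d+1}$ a maximal bead $k$ on runner $i$. If $k$ belonged to the preceding factor, it would be maximal there too, and we would have $\tau(d+1)=c+1$. Hence $\Phi(k)=d$. It follows that $e_i\Phi$ is again an increasing chain, and that $\sigma_k(\Phi)=c$. A higher bead $p$ of runner $i$ does not belong to $\phi_{n-d+1}$, so $\Phi(p)<d$ and $\sigma_p(\Phi)<c$. Thus $c=c_i(\Phi)$, and $k$ is the index chosen in Definition~\ref{def:rule}.
\end{proof}

\section{Socle filtrations and components}\label{sec:socle}

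Heaps play no role in this section.

\subsection{Preprojective algebra modules}

Replace each edge of the Dynkin diagram by two opposite arrows $h,h^*$, and choose signs with $\epsilon(h^*)=-\epsilon(h)$. The \new{preprojective algebra} $\Pi$ is the path algebra of this quiver modulo $\sum_h\epsilon(h)hh^*$. It is finite-dimensional, and its simple modules are the one-dimensional modules $S(i)$ for $i\in I$. All our modules are finite-dimensional, and we write $\dimvec M=\sum_i(\dim M_i)\alpha_i$.

The relation at vertex $i$ says that
\[
M_i\xrightarrow{\ \out\ }\widetilde M_i:=\bigoplus_{j\sim i}M_j\xrightarrow{\ \inn\ }M_i
\]
is a complex, where $\out=(h^*)$ and $\inn=\sum\epsilon(h)h$, with $h$ running over the arrows ending at $i$. The kernel of $\out$ is the \new{$i$-socle} $\soc_iM$, the sum of all copies of $S(i)$ in $M$. The cokernel of $\inn$ is dual to $\Hom(M,S(i))$, and we denote its dimension by $\varepsilon_i(M)$. This function is upper semicontinuous, so its general value on an irreducible family of modules is its minimum.

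The middle homology is $\Ext^1(S(i),M)$. Indeed, we extend $M$ by a new vector at $i$ by prescribing its image in $\ker(\inn)$, and another choice of the new vector changes this image by an element of $\im(\out)$. Taking the Euler characteristic gives a special case of Crawley-Boevey's formula \cite[Lemma 1]{CB00}:
\begin{equation}\label{eq:euler}
\dim\bigl(\ker(\inn)/\im(\out)\bigr)=\dim\soc_iM+\varepsilon_i(M)-(\alpha_i,\dimvec M).
\end{equation}

Fix a dominant weight $\mu$, and let $T=T(\mu)$ be the injective hull of $\bigoplus_iS(i)^{\oplus(\alpha_i,\mu)}$. Since $\Hom(-,T)$ is exact,
\begin{equation}\label{eq:hom}
\dim\Hom(M,T)=(\mu,\dimvec M).
\end{equation}
For a submodule $K\subset T$, we have an exact sequence
\[
0\to\soc_iK\to\soc_iT\to\soc_i(T/K)\to\Ext^1(S(i),K)\to0.
\]
Together with \eqref{eq:euler}, it gives
\begin{equation}\label{eq:soc}
\dim\soc_i(T/K)=\varepsilon_i(K)+(\alpha_i,\mu-\dimvec K).
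\end{equation}

\subsection{The crystal of components}

For $Z\in\Irr\Gr(T)$, put $\wt Z=\mu-\dimvec M$ and $\varepsilon_i(Z)=\varepsilon_i(M)$, where $M\in Z$ is general.

Fix $i$, and let $\rad_iM$ be the submodule of $M$ obtained by replacing $M_i$ with $\im(\inn)$. If $\varepsilon_i(K)=0$, then the submodules $M\subset T$ with $\rad_iM=K$ and $\varepsilon_i(M)=c$ correspond to the $c$-dimensional subspaces $M/K$ of $\soc_i(T/K)$. Let $C$ be a component with $\varepsilon_i(C)=0$. By \eqref{eq:soc}, the spaces $\soc_i(T/K)$ form a vector bundle of rank $(\alpha_i,\wt C)$ over the open set $\{K\in C:\varepsilon_i(K)=0\}$. For $0\le c\le(\alpha_i,\wt C)$, let $C[c]$ be the closure in $\Gr(T)$ of its Grassmann bundle of $c$-planes.

The following theorem is Saito's \cite[Proposition 4.3.2, Definition 4.4.1 and Theorem 4.6.4]{Sai02}, transported from Lagrangian quiver varieties to $\Gr(T)$ by \cite[Theorem 4.4]{ST11}.

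\begin{theorem}\label{thm:saito}
For each $i$, the varieties $C[c]$ are the components of $\Gr(T)$, each occurring once. Set $e_iC[c]=C[c-1]$ and $f_iC[c]=C[c+1]$, these being $0$ when the index is out of range. Then $\Irr\Gr(T)$ is a crystal isomorphic to $B(\mu)$.
\end{theorem}

\subsection{A tower of vector bundles}

Fix a word $(i_1,\dots,i_m)$. The \new{socle filtration} of a module $M$ along this word is defined by
\[
M^{(0)}=0,\qquad M^{(k)}/M^{(k-1)}=\soc_{i_k}\bigl(M/M^{(k-1)}\bigr).
\]
For a submodule $N\subset M$, induction on $k$ gives
\begin{equation}\label{eq:sub}
N^{(k)}=N\cap M^{(k)}.
\end{equation}
We assume that $T^{(m)}=T$. Any word can be prolonged so that this holds, because a nonzero module has a nonzero socle.

The \new{type} of $M\in\Gr(T)$ is the sequence $\ba\in\bN^m$ with $a_k=\dim M^{(k)}/M^{(k-1)}$. By \eqref{eq:sub}, the submodules of type $\ba$ form a locally closed subset $\Gr_{\ba}\subset\Gr(T)$. They have dimension vector $\nu=\sum_ka_k\alpha_{i_k}$.

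Fix $\ba$ with $\Gr_{\ba}\ne\emptyset$. We will build the modules of this type from the top down, ignoring at first their embeddings in $T$. Let $V(k)$ be the space $\bC^{a_k}$, placed at vertex $i_k$. For $0\le k\le m$, let $X_k$ be the variety of $\Pi$-module structures on the graded space $V(k+1)\oplus\dots\oplus V(m)$ whose socle filtration along $(i_{k+1},\dots,i_m)$ is the standard flag
\[
0\subset V(k+1)\subset V(k+1)\oplus V(k+2)\subset\cdots.
\]
In particular, $X_m$ is a point. For $k\ge1$, let $X_k^\circ\subset X_k$ be the open subset on which $\soc_{i_k}$ vanishes. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:tower}
Let $1\le k\le m$ and $i=i_k$.
\begin{enumerate}
\item The map $E\mapsto E/V(k)$ makes $X_{k-1}$ a vector bundle over $X_k^\circ$. Its fibre over $N$ has dimension $a_k(\dim\widetilde N_i-\dim N_i)$.
\item On this fibre, the minimum of $\varepsilon_i$ is $\max(\varepsilon_i(N),\sigma_k(\ba))$, while $\varepsilon_j$ is identically $\varepsilon_j(N)$ for $j\ne i$.
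\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\in X_{k-1}$ and $N=E/V(k)$. Then $V(k)$ is the kernel of $E_i\to\widetilde E_i=\widetilde N_i$. Hence $\soc_iN=0$, and $N\in X_k^\circ$.

Conversely, let $N\in X_k^\circ$, and write $\inn$ and $\out$ for its maps at $i$. We want to make $E=V(k)\oplus N$ a module with submodule $V(k)$ and quotient $N$. The arrows must kill $V(k)$, so the only choice is a lift of $\inn$ to a map
\[
(\eta,\inn):\widetilde N_i\longrightarrow V(k)\oplus N_i.
\]
The relations away from $i$ hold for every $\eta$, again because the arrows kill $V(k)$. The relation at $i$ is $\eta\circ\out=0$. Since $\out$ is injective, every such $E$ has $\soc_iE=V(k)$, and so lies in $X_{k-1}$. The fibre is therefore $\Hom_{\bC}(\widetilde N_i/\im(\out),V(k))$. As $\out$ has constant rank on $X_k^\circ$, this proves part 1.

For $j\ne i$, we have $\Hom(E,S(j))=\Hom(N,S(j))$. At vertex $i$, the cokernel of $(\eta,\inn)$ has dimension
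\[
\varepsilon_i(E)=\varepsilon_i(N)+a_k-\rk\bigl(\eta|_{\ker(\inn)}\bigr).
\]
Now $\eta$ induces an arbitrary linear map $\ker(\inn)/\im(\out)\to V(k)$. By \eqref{eq:euler}, its largest possible rank is the smaller of $a_k$ and $\varepsilon_i(N)-(\alpha_i,\dimvec N)$. Part 2 follows, since $a_k+(\alpha_i,\dimvec N)=\sigma_k(\ba)$.
\end{proof}

\subsection{Components and raising operators}

\begin{proposition}\label{prop:components}
Each nonempty $\Gr_{\ba}$ is irreducible of dimension $(\mu,\nu)-\frac12(\nu,\nu)$. The closures $Z_{\ba}$ of these strata are distinct, and are the irreducible components of $\Gr(T)$.
\end{proposition}

\begin{proof}
Let $Y$ be the variety of pairs $(E,\iota)$, where $E\in X_0$ and $\iota:E\to T$ is an injective homomorphism. The map $(E,\iota)\mapsto\iota(E)$ sends $Y$ onto $\Gr_{\ba}$. Its fibre over $M$ consists of the graded linear isomorphisms $\bigoplus_kV(k)\to M$ which take the standard flag to the socle filtration. This fibre has dimension $\sum_ka_k(a_k+b_k)$, where $b_k$ is the sum of the $a_p$ with $p>k$ and $i_p=i_k$.

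In particular, $Y$ and all the $X_k$ are nonempty. By \eqref{eq:hom}, $Y$ is open in a vector bundle of rank $(\mu,\nu)$ over $X_0$. By Lemma~\ref{lem:tower}(1), it follows that
\begin{equation}\label{eq:tower}
\Gr_{\ba}\longleftarrow Y\longrightarrow X_0\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_m
\end{equation}
are dominant maps of irreducible varieties. In that lemma, $\dim N_i=b_k$ and $\sigma_k(\ba)=a_k+2b_k-\dim\widetilde N_i$, so the $k$th bundle has rank $a_k(a_k+b_k-\sigma_k(\ba))$. Therefore
\[
\dim\Gr_{\ba}=(\mu,\nu)-\sum_ka_k\sigma_k(\ba)=(\mu,\nu)-\tfrac12(\nu,\nu).
\]
The submodules of dimension vector $\nu$ form an open and closed subset of $\Gr(T)$. We have partitioned it into finitely many irreducible locally closed sets of the same dimension, which gives the last claim.
\end{proof}

\begin{proposition}\label{prop:raising}
We have $\varepsilon_i(Z_{\ba})=c_i(\ba)$, and $e_iZ_{\ba}=Z_{R_i\ba}$ when this number is positive.
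\end{proposition}

\begin{proof}
Lemma~\ref{lem:tower}(2) computes the general value of $\varepsilon_i$ on each $X_k$, by descending induction on $k$. In view of \eqref{eq:tower}, a general $M\in\Gr_{\ba}$ satisfies
\begin{equation}\label{eq:general}
\varepsilon_i(M/M^{(k)})=\max\bigl(\{0\}\cup\{\sigma_p(\ba):p>k,\ i_p=i\}\bigr)\qquad\text{for }0\le k\le m.
\end{equation}
The case $k=0$ is the first claim.

Suppose that $c=c_i(\ba)>0$, and write $Z_{\ba}=C[c]$. Consider the pairs $N\subset M$ given by flags of dimensions $c-1$ and $c$ in the bundle $\soc_i(T/K)$. They form an irreducible variety which dominates both $C[c]$ and $C[c-1]=e_iZ_{\ba}$. Its fibre over a general $M$ consists of the kernels of the nonzero maps $\theta:M\to S(i)$. So it suffices to show that $N=\ker\theta$ has type $R_i\ba$ when $M$ satisfies \eqref{eq:general} and $\theta$ is general.

Let $k$ be the largest index with $i_k=i$ and $\sigma_k(\ba)=c$. By \eqref{eq:general},
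\[
\varepsilon_i(M)=\varepsilon_i(M/M^{(k-1)})>\varepsilon_i(M/M^{(k)}).
\]
In other words, every $\theta$ vanishes on $M^{(k-1)}$, and a general $\theta$ does not vanish on $M^{(k)}$. Hence $N^{(p)}=N\cap M^{(p)}$ equals $M^{(p)}$ for $p<k$, and has codimension one in it for $p\ge k$. Thus $N$ has type $R_i\ba$.
\end{proof}

\section{The heap module}\label{sec:module}

\subsection{Construction of the module}

Let $\bC H$ have a basis $x_1,\dots,x_\ell$, with $x_k$ placed at vertex $i_k$. Attach a sign to each covering relation of $H$. An arrow $i_k\to j$ sends $x_k$ to $\pm x_p$, with the attached sign, if $k$ covers a bead $p$ of runner $j$, and to $0$ otherwise.

Our proof applies to every choice of signs for which the preprojective relation holds, and so to the choice made in \cite{DEKM} by means of a $4$-colouring. For completeness, we check that a choice exists.

\begin{lemma}
The signs can be chosen so that $\bC H$ is a $\Pi$-module.
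\end{lemma}

\begin{proof}
We choose the signs on the covering relations below $k$, for $k=1,2,\dots$ in turn. The relation applied to $x_k$ has one term for each chain of two covering relations descending from $k$ to its own runner. If $k$ is the lowest bead there, there are no terms. Otherwise, let $p$ be the next bead down, and let $q<q'$ be the two beads of Lemma~\ref{lem:two}. The middle bead of such a chain is comparable with $p$ and covered by $k$. Hence it is $q$ or $q'$, and the chain ends at $p$.

If $q\prec q'$, then $k$ does not cover $q$ and $q'$ does not cover $p$, so again there are no terms. Suppose that $q$ and $q'$ are incomparable. The second and penultimate beads of any saturated chain from $p$ to $k$ lie in $\{q,q'\}$, so they coincide. There are then exactly two terms, through $q$ and through $q'$, and we choose the signs below $k$ so that they cancel.
\end{proof}

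Every order ideal $\phi$ spans a submodule $\bC\phi$. Put $L=\bC H^{\oplus n}$, and let $L^k\subset L$ be the sum of $n$ copies of $\bC\{1,\dots,k\}$. From now on $T=T(n\lambda)$, and we prolong our reduced word $(i_1,\dots,i_\ell)$ to a word with $T^{(m)}=T$.

\begin{lemma}\label{lem:embed}
The module $L$ embeds in $T$. For any embedding, $L^k=T^{(k)}$ for $0\le k\le\ell$.
\end{lemma}

\begin{proof}
Two beads of one runner are comparable, so they cannot cover the same bead. Hence the socle of $\bC H$ is spanned by the minimal beads. Each runner has at most one of these, and if $k$ is minimal, then $(\alpha_{i_k},\lambda)=1$ by \eqref{eq:min}. So $\soc L$ embeds in $\soc T$. Since $T$ is injective, this embedding extends to a map $L\to T$, whose kernel is zero because it misses the socle.

Suppose that $L^{k-1}=T^{(k-1)}$, and let $i=i_k$. A bead $p<k$ of runner $i$ satisfies $p\prec k$ but is not covered by $k$. It is therefore covered by some bead $q<k$, and so $\varepsilon_i(L^{k-1})=0$. By \eqref{eq:soc} and \eqref{eq:min}, the space $\soc_i(T/L^{k-1})$ has dimension $n$. It contains $L^k/L^{k-1}\cong S(i)^{\oplus n}$, so the two are equal.
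\end{proof}

\subsection{Jordan types}

A general linear combination $A_i$ of the paths of positive length from $i$ to $i$ has the property required in \eqref{eq:Phi}. Indeed, each path sends a bead to zero or, up to sign, to a lower bead, and consecutive beads of a runner are joined by some path. So $A_i$ is strictly triangular on $\bC H_i$, with nonzero entries next to the diagonal.

Only the kernels of the powers of $A_i$ matter. If $k$ is the $s$th lowest bead of runner $i$, then the kernels of $A_i^s$ and $A_i^{s-1}$ on $L_i$ are $L^k_i$ and $L^{k-1}_i$. Since $L^k$ and $L^{k-1}$ agree at all other vertices, \eqref{eq:Phi} becomes
\begin{equation}\label{eq:layers}
\Phi_M(k)=\dim\,(M\cap L^k)/(M\cap L^{k-1}).
\end{equation}

\begin{lemma}\label{lem:image}
The image of $M\mapsto\Phi_M$ on $\Gr(L)$ is $\Rpp(w,n)$.
\end{lemma}

\begin{proof}
The quotient in \eqref{eq:layers} is a subspace of $L^k/L^{k-1}$, so $\Phi_M(k)\le n$. Suppose that $k$ covers $p$, and let $h$ be the arrow $i_k\to i_p$. Then $hx_k=\pm x_p$. If $hx_{k'}=\pm x_{p'}$ with $k'<k$, then $p'<p$, since otherwise $p\preceq p'\prec k'\prec k$. Hence $h$ induces a linear isomorphism $L^k/L^{k-1}\to L^p/L^{p-1}$. As $hM\subset M$, we conclude that $\Phi_M(k)\le\Phi_M(p)$.

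Conversely, a reverse plane partition $\phi_1+\dots+\phi_n$ equals $\Phi_M$ for $M=\bC\phi_1\oplus\dots\oplus\bC\phi_n$.
\end{proof}

\section{The crystal isomorphism}

Fix an embedding $L\subset T$. The crystal structure on $\Irr\Gr(L)$ is by definition the restriction of that on $\Irr\Gr(T)$. The proof below shows in particular that this restriction makes sense.

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:fibres}]
By \eqref{eq:sub} and Lemma~\ref{lem:embed}, a submodule $M\subset T$ lies in $L=T^{(\ell)}$ exactly when its type has $a_k=0$ for all $k>\ell$. By \eqref{eq:layers}, its type is then $\Phi_M$, padded with zeros. Lemma~\ref{lem:image} now shows that the fibres of $M\mapsto\Phi_M$ are the strata $\Gr_\Phi$ for $\Phi\in\Rpp(w,n)$, and that all of these are nonempty.

Since $\Gr(L)$ is closed in $\Gr(T)$, it is the union of their closures $Z_\Phi$. By Proposition~\ref{prop:components}, these are distinct components of $\Gr(T)$, and hence they are the components of $\Gr(L)$. This proves Theorem~\ref{thm:fibres}, and shows that $Z\mapsto\Phi_Z$ is a bijection onto $\Rpp(w,n)$ with inverse $\Phi\mapsto Z_\Phi$.

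Both $\Phi$ and $Z_\Phi$ have weight $n\lambda-\sum_k\Phi(k)\alpha_{i_k}$. By Propositions~\ref{prop:rpp} and \ref{prop:raising}, $e_i$ sends both to $0$ if $c_i(\Phi)=0$, and otherwise
\[
e_iZ_\Phi=Z_{R_i\Phi}=Z_{e_i\Phi}.
\]
So $\Irr\Gr(L)$ is a subcrystal of $\Irr\Gr(T)$, and our bijection is an isomorphism of crystals.
\end{proof}

\begin{remark}
We also recover Savage's identification \cite{Sav06} of this subcrystal with a Demazure crystal. Let $B^k$ be the set of components of $\Gr(T)$ contained in $\Gr(T^{(k)})$, and let $i=i_k$. We have $M\subset T^{(k)}$ if and only if $\rad_iM\subset T^{(k-1)}$. Hence $C[c]\in B^k$ if and only if $C\in B^{k-1}$. Since $B^{k-1}\subset B^k$, this gives $B^k=\bigcup_{r\ge0}f_i^rB^{k-1}\setminus\{0\}$. As $B^0$ consists of the highest weight element, $B^\ell=B_w(n\lambda)$.
\end{remark}

\begin{example}
Take $\fg=\mathfrak{sl}_4$, $\lambda=\omega_2$, $n=2$, and the word $(2,1,3,2)$. There are two reverse plane partitions of weight zero, and both strata are surfaces.

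For $\Phi=(2,1,1,0)$, the stratum is $\mathbb P^1\times\mathbb P^1$: the module contains the socle of $L$, and we choose lines $M_1$ and $M_3$ in $\bC^2$. Here $\sigma_1=\sigma_4=0$. Accordingly, $\varepsilon_2(M)=0$ when the lines are distinct, although $\varepsilon_2(M)=1$ on the diagonal. So \eqref{eq:general} can fail at special points of a stratum.

For $\Phi=(1,1,1,1)$, we have $\sigma_1=\sigma_4=1$. Thus $\varepsilon_2(Z_\Phi)=1$ and $e_2Z_\Phi=Z_{(1,1,1,0)}$.
\end{example}

\end{document}
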